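\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,esint,hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Boundary value problems in Lipschitz domains\\for equations with critical drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
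\maketitle

\begin{abstract}
Let $L=-\dive(A\nabla\cdot)+b\cdot\nabla$ in a bounded Lipschitz domain in $\mathbb R^d$, $d\geq3$, with $A$ elliptic and only measurable. We prove that solvability of the Dirichlet problem $D_p$ and of the Regularity problem $R_p$ passes from $-\dive(A\nabla\cdot)$ to $L$ for every $b\in L^d$. The exponent $p$ is preserved, and the constants depend on $b$ only through its norm. There are corresponding results for $L^t$ and for general lower order terms. The space $L^d$ cannot be replaced by weak $L^d$.

We also solve $R_p$, for $p$ close to $1$, for drifts that satisfy a Carleson condition with arbitrarily large norm, provided that $\dive b\leq0$. Without the sign condition this is false: we exhibit one such drift for which the $R_p$ estimate for $-\Delta+b\cdot\nabla$ fails for every $p\in(1,\infty)$.
\end{abstract}

\tableofcontents

\section{Introduction}
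The subject of this paper is the pair of mutually adjoint equations
\[
Lu=-\dive(A\nabla u)+b\cdot\nabla u=0,\qquad L^tu=-\dive(A^t\nabla u)-\dive(bu)=0
\]
in a bounded Lipschitz domain $\Omega\subseteq\mathbb R^d$, $d\geq3$. The matrix $A$ is real, bounded, measurable and uniformly elliptic, and need not be symmetric. For $1<p<\infty$ we study the \emph{Dirichlet problem} and the \emph{Regularity problem},
\[
D_p:\ \left\{\begin{array}{l}Lu=0\ \text{ in }\Omega,\\ u=f\in L^p(\partial\Omega)\ \text{ on }\partial\Omega,\\ u^*\in L^p(\partial\Omega),\end{array}\right.
\qquad
R_p:\ \left\{\begin{array}{l}Lu=0\ \text{ in }\Omega,\\ u=f\in W^{1,p}(\partial\Omega)\ \text{ on }\partial\Omega,\\ (\nabla u)^*\in L^p(\partial\Omega),\end{array}\right.
\]
and their counterparts for $L^t$. Since $u$ and $\nabla u$ may be locally unbounded, nontangential maximal functions and limits are formed with $L^2$ averages, as in \cite{KP93}.

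Sakellaris \cite{Sak17} treated these problems for Lipschitz $A$ and bounded $b$. He solved $R_2$ for $L$ and $D_2$ for $L^t$. He solved $D_p$ for $L$, $p>2-\e$, when also $\dive b\in L^{\max\{2,d/2\}}$. He solved $R_2$ for $L^t$ when $b$ is H\"older continuous, $\dive b\in L^d$, and $A$ is symmetric or $C^{1,\alpha}$. We will allow drifts in scale invariant classes, and the only thing we ask of $A$ is that the problem can be solved for $L_0=-\dive(A\nabla\cdot)$.

We say that \emph{the $D_p$ estimate} (or \emph{the $R_p$ estimate}) holds if the usual nontangential bound holds for solutions in $C(\overline\Omega)$ with continuous (or Lipschitz) boundary values; see definition \ref{Problems}. For $L_0$ this is the standard notion of solvability. A \emph{good constant} depends only on $d$, $p$, the ellipticity of $A$, the Lipschitz character and diameter of $\Omega$, and the estimate assumed for $L_0$ or $L_0^t$. Our first two theorems are special cases of theorem \ref{General}.

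\begin{thm}\label{MainL}
Let $1<p<\infty$ and $b\in L^d(\Omega)$.
\begin{enumerate}[i)]
\item If the $D_p$ estimate holds for $L_0$, then $D_p$ is uniquely solvable for $L$.
\item If the $R_p$ estimate holds for $L_0$, then $R_p$ is uniquely solvable for $L$.
\end{enumerate}
The constants depend only on good constants and $\|b\|_d$.
\end{thm}

Set $r_p=\max\{\frac d2,\frac{dp}{p+d-1}\}$ if $p\neq d-1$, and let $r_{d-1}$ be any fixed number in $(\frac d2,d)$. Note that $r_p<d$.

\begin{thm}\label{MainLt}
Let $1<p<\infty$ and $b\in L^d(\Omega)$.
\begin{enumerate}[i)]
\item If the $D_p$ estimate holds for $L_0^t$, then $D_p$ is uniquely solvable for $L^t$.
\item Suppose that $b=b'+b''$, with $b'$ Dini continuous and $\dive b''\in L^{r_p}(\Omega)$. If the $R_p$ estimate holds for $L_0^t$, then $R_p$ is uniquely solvable for $L^t$.
\end{enumerate}
The constants depend only on good constants and $\|b\|_d$, and in (ii) also on the modulus of continuity of $b'$, on $r_p$ and on $\|\dive b''\|_{r_p}$.
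\end{thm}

\begin{cor}\label{Holder}
Let $A$ be H\"older continuous. There is $\e>0$, independent of $b$, such that for every $b\in L^d(\Omega)$ the problem $D_p$ is uniquely solvable for $L$ and $L^t$ when $2-\e<p<\infty$, and $R_p$ is uniquely solvable for $L$ when $1<p<2+\e$. In the latter range $R_p$ is uniquely solvable for $L^t$ if $b$ is as in theorem \ref{MainLt}(ii).
\end{cor}

We next go beyond $L^d$. Let $\delta(x)=\dist(x,\partial\Omega)$. For $d<r\leq\infty$, we write $b\in\cC_r$ if
\[
\Big(\fint_{B(x,\delta(x)/2)}|b|^r\Big)^{1/r}dx
\]
is a Carleson measure in $\Omega$, of any size. Such drifts can be as large as $C/\delta$ at all scales.

\begin{thm}\label{MainLarge}
Suppose that the $R_{p_0}$ estimate holds for $L_0$ for some $p_0>1$. Let $b=b_0+b_1$, where $b_0\in\cC_r$ for some $r>d$, $\dive b_0\leq0$, and $b_1\in L^d(\Omega)$. Then there is $p_1>1$, independent of $b_1$, such that $R_p$ for $L$ and $D_{p'}$ for $L^t$ are uniquely solvable for $1<p\leq p_1$. The constants depend on $b$ only through $r$, the Carleson norm of $b_0$, and $\|b_1\|_d$.
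\end{thm}

This covers every $b\in\cC_r$ whose divergence is bounded above by a function in $L^s$, $s>d/2$. The hypothesis on $L_0$ holds, for instance, for all Dahlberg--Kenig--Pipher matrices \cite{DHP23,MPT22}. The last theorem shows the limits of these results.

\begin{thm}\label{MainCounter}
Let $\Omega$ be a half ball in $\mathbb R^d$, $d\geq3$, and $L=-\Delta+b\cdot\nabla$.
\begin{enumerate}[i)]
\item For each $p\in(1,\infty)$ the $D_p$ estimate fails for some $b\in L^{d,\infty}(\Omega)$. For each $p\in(1,d-1)$ the same is true of the $R_p$ estimate.
\item There is one drift $b\in\cC_\infty$ for which the $R_p$ estimate fails for every $p\in(1,\infty)$.
\item There is a divergence free drift with $|b|\leq(\delta\log(e^2/\delta))^{-1}$ for which the $R_p$ estimate fails for every $p\in(1,\infty)$.
\end{enumerate}
\end{thm}

The closest earlier result that we know is in \cite{Sak19}. There $R_2$ is solved for the operator $-\dive(A\nabla u+cu)+b\cdot\nabla u+Vu$, and $D_2$ for its adjoint, assuming that $A,c$ are H\"older continuous, $b,V\in L^s$ for some $s>d$, and $V\geq\dive c$ or $V\geq\dive b$. Theorem \ref{General} contains this and the four theorems of \cite{Sak17}; under their hypotheses, interior estimates turn our averaged maximal functions into pointwise ones. Critical lower order terms were treated by Bortz, Hofmann, Luna Garc\'ia, Mayboroda and Poggi \cite{BHLMP}, in the half space, for transversally independent coefficients of small norm.

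Suppose that $\delta(x)\sup_{B(x,\delta(x)/2)}|b|^2\,dx$ is a Carleson measure. Then solvability of $D_p$ for \emph{some} $p$ passes from $L_0$ to $L$, by work of Hofmann and Lewis \cite{HL01}; see also Kenig and Pipher \cite{KP01}, and Hofmann \cite{Hof25} for rougher domains. The drifts in theorem \ref{MainCounter}(ii) and (iii) satisfy this quadratic condition, so that theorem has no analog for the Regularity problem. Theorem \ref{MainLarge} is a substitute. By (ii) its sign condition cannot be dropped, and by (iii) its Carleson condition cannot be weakened to the quadratic one. Among related works, \cite{FP20,DFM22} treat perturbations which amount to drifts of a special structure, Kirsch \cite{Kir} proves implications between the boundary value problems for small divergence free drifts, and Mayboroda and Pacati \cite{MP26} develop the potential theory of form bounded drifts with $\dive b\leq0$.

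Our method rests on the nontangential estimates for the Poisson problem introduced by Mourgoglou, Poggi and Tolsa \cite{MPT22}. With those, drifts of small Carleson norm are handled by a Neumann series, so the task is to remove the smallness. For $b\in L^d$ we show that the Carleson norm is small outside a controlled number of Whitney cubes. These cubes have unrelated sizes, and we invert the resulting system uniformly in the sizes. For theorem \ref{MainLarge} there are infinitely many such cubes, and we use explicit barriers.

\subsection{Summary}
Section 2 contains the notation and the known facts that we need. In section 3 we solve the inhomogeneous equation, first in the energy space and then with nontangential bounds. Section 4 contains the perturbation argument, and in section 5 we deduce theorems \ref{MainL} and \ref{MainLt} and corollary \ref{Holder}. Theorem \ref{MainLarge} is proved in section 6, and theorem \ref{MainCounter} in section 7.

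\section{Preliminaries}
\subsection{Definitions}
All functions are real valued, and $\Omega$ is connected. Except in section 7 we normalize $\diam(\Omega)=1$. Surface measure is denoted by $\sigma$, and $\cM$ is the uncentered maximal operator on $\partial\Omega$. Ellipticity means that $A\xi\cdot\xi\geq\lambda|\xi|^2$ and $|A\xi|\leq\lambda^{-1}|\xi|$. We norm $W_0^{1,2}=W_0^{1,2}(\Omega)$ by $\|\nabla u\|_2$, and $W^{-1,2}$ is its dual.

To treat $L$ and $L^t$ together, we consider
\begin{equation}\label{eq:L}
\cL u=L_0u+Pu,\qquad Pu=-\dive(cu)+b\cdot\nabla u+Vu,
\end{equation}
with $b,c\in L^d_{\loc}(\Omega)$ and $V\in L^{d/2}_{\loc}(\Omega)$. The associated form is
\[
\alpha(u,v)=\int_\Omega A\nabla u\cdot\nabla v+u\,c\cdot\nabla v+v\,b\cdot\nabla u+Vuv.
\]
The adjoint $\cL^t$ is obtained by transposing $A$ and exchanging $b$ and $c$. Solutions belong to $W^{1,2}_{\loc}(\Omega)$, and equations and inequalities are meant in the sense of distributions. A solution is \emph{classical} if it lies in $C(\overline\Omega)$. The classical solution of $L_0u=0$ with boundary values $f$ is denoted by $Hf$.

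\subsection{Whitney cubes}
Let $\cW$ be the family of maximal dyadic cubes $W\subseteq\Omega$ with $\dist(W,\partial\Omega)\geq4\diam(W)$. Let $\ell_W$ be the side length of $W$, so that $\delta\approx\ell_W$ on $4W$. Choose $q_W\in\partial\Omega$ closest to $W$, and set $\Delta_W=B(q_W,\kappa\ell_W)\cap\partial\Omega$. The \emph{aperture} $\kappa\geq2$ is large, depending on $d$ and the Lipschitz character. For a nonnegative sequence $a=(a_W)$ we set
\[
\cN a=\sup_Wa_W\chi_{\Delta_W},\qquad\cA a=\sum_Wa_W\chi_{\Delta_W},\qquad
\|a\|_{\cC}=\sup_{q\in\partial\Omega,\,R>0}R^{1-d}\sum_{W\subseteq B(q,R)}a_W\ell_W^{d-1}.
\]
Note that $\sup a_W\leq C\|a\|_\cC$. Changing the aperture changes $\|\cN a\|_p$ and $\|\cA a\|_p$ by bounded factors \cite{CMS85,Ste93}. Hence so does replacing $a_W$ by the sum of $a_{W'}$ over the cubes $W'$ that meet $4W$. The next lemma collects familiar tent space inequalities.

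\begin{lemma}\label{Sequences}
Let $1<p,s<\infty$, and let $a,a'$ be nonnegative sequences.
\begin{enumerate}[i)]
\item $\sum a_Wa'_W\ell_W^{d-1}\leq C\|\cA a\|_p\|\cN a'\|_{p'}$.
\item $\|\cA(aa')\|_p\leq C\|a\|_\cC\|\cN a'\|_p$.
\item $\|a\|_\cC\leq C(\sum a_W^s)^{1/s}$.
\item If $\frac dr=1+\frac{d-1}s$, then $\|\cA(\ell^{1-d/r}a)\|_s\leq C(\sum a_W^r)^{1/r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $\sigma(\Delta_W)\approx\ell_W^{d-1}$. For $g\geq0$ on $\partial\Omega$ let $g_W=\fint_{\Delta_W}g\,d\sigma$. Carleson's embedding theorem \cite[Chapter II]{Ste93} gives
\[
\int g\,\cA(aa')\,d\sigma\leq C\sum a_Wa_W'g_W\ell_W^{d-1}\leq C\|a\|_\cC\int\cN a'\cdot\cM g\,d\sigma,
\]
and (ii) follows by duality. The ball $B(q,R)$ contains at most $C(R/\ell)^{d-1}$ cubes of side $\ell$. So the sum of $\ell_W^{(d-1)s'}$ over the cubes in this ball is at most $CR^{(d-1)s'}$, and H\"older's inequality gives (iii).

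In (iv) we have $r'=s'd/(d-1)$. If $\|g\|_{s'}=1$, then $g_W^{r'}\leq\min\{(\cM g)^{r'},C\ell_W^{-d}\}$ on $\Delta_W$. Therefore
\[
\sum\ell_W^dg_W^{r'}\leq C\int\sum_{k\in\mathbb Z}2^{-k}\min\{(\cM g)^{r'},2^{kd}\}\,d\sigma\leq C\int(\cM g)^{s'}d\sigma\leq C.
\]
Since $\int g\,\cA(\ell^{1-d/r}a)\,d\sigma\leq C\sum a_W\ell_W^{d/r'}g_W$, H\"older's inequality gives (iv).
\end{proof}

For $t>0$ we fix a Lipschitz cutoff $\eta_t$ with $0\leq\eta_t\leq1$, $\eta_t=0$ where $\delta\leq t$, $\eta_t=1$ where $\delta\geq2t$, and $|\nabla\eta_t|\leq1/t$. Let $\cW_t$ consist of the cubes that meet $\{t\leq\delta\leq2t\}$. These have $\ell_W\approx t$, and their sets $\Delta_W$ have bounded overlap.

\subsection{Function spaces}
Write $\av g_{E,r}=(\fint_E|g|^r)^{1/r}$, $2^*=\frac{2d}{d-2}$ and $2_*=\frac{2d}{d+2}$. In this notation, $b\in\cC_r$ means that the sequence $(\ell_W\av b_{W,r})$ has finite $\cC$ norm. The nontangential maximal function is
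\[
g^*=\sup_W\av g_{W,2}\,\chi_{\Delta_W}.
\]
A limit is \emph{nontangential} if it holds for almost every $q\in\partial\Omega$ and every aperture, as $\ell_W\to0$ with $q\in\Delta_W$. We say that $u=f$ on $\partial\Omega$ if $\av{u-f(q)}_{W,2}\to0$ nontangentially.

A \emph{datum} is a pair $\Phi=(F,h)\in L^2_{\loc}\times L^{2_*}_{\loc}$, acting by $\langle\Phi,u\rangle=\int F\cdot\nabla u+hu$. It is \emph{simple} if it vanishes outside finitely many cubes of $\cW$. We set
\[
[u]_W=\av u_{W,2^*}+\ell_W\av{\nabla u}_{W,2},\qquad[\Phi]_W=\ell_W\av F_{W,2}+\ell_W^2\av h_{W,2_*}.
\]
H\"older's inequality, Sobolev's inequality on each cube, and Hardy's inequality give
\begin{align}
|\langle\Phi,u\rangle|&\leq\sum\ell_W^{d-2}[\Phi]_W[u]_W,\label{eq:Pairing}\\
\sum\ell_W^{d-2}[u]_W^2&\leq C\|\nabla u\|_2^2\qquad(u\in W_0^{1,2}).\label{eq:Hardy}
\end{align}
Thus $\|\Phi\|^2_{W^{-1,2}}\leq C\sum\ell_W^{d-2}[\Phi]_W^2$. If this sum is finite, we say that $\Phi$ has \emph{finite energy}.

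For $i=0,1$ we define
\[
\|u\|_{X_i^p}=\|\cN(\ell^{-i}[u])\|_p,\qquad\|\Phi\|_{Y_i^p}=\|\cA(\ell^{-i}[\Phi])\|_p.
\]
The Banach spaces $Y_0^p$, $Y_1^p$ and $X_1^p$ consist of all elements of finite norm. In $X_0^p$ we also require that $[u]_W\to0$ nontangentially. By dominated convergence this is equivalent to $\|\cN([u]\chi_{\{\ell<t\}})\|_p\to0$ as $t\to0$, so $X_0^p$ is complete as well. The requirement is automatic for $u\in W_0^{1,2}$, since $\cA([u]^2)\in L^1$ by \eqref{eq:Hardy}. The truncations of a datum to finitely many cubes converge to it in $Y_i^p$, and also in $W^{-1,2}$ if it has finite energy.

Suppose that $u\in W^{1,2}_{\loc}(\Omega)$ and $u=f$ on $\partial\Omega$. Poincar\'e's inequality, applied along a chain of adjacent cubes from $W$ to $q$, gives the standard bound
\begin{equation}\label{eq:Chain}
[u-f(q)]_W\leq C\ell_W(\nabla u)^{**}(q)\qquad\text{for almost every }q\in\Delta_W.
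\end{equation}
Here $(\nabla u)^{**}$ is the maximal function with a larger aperture.

We regard $Pu$ in \eqref{eq:L} as the datum $(cu,\,b\cdot\nabla u+Vu)$. By H\"older's inequality,
\begin{equation}\label{eq:Size}
[Pu]_W\leq a_W(P)[u]_W,\qquad a_W(P):=\|b\|_{L^d(W)}+\|c\|_{L^d(W)}+\|V\|_{L^{d/2}(W)}.
\end{equation}
All our operators will have $\sup a_W(P)<\infty$, so they map $W_0^{1,2}$ boundedly to $W^{-1,2}$.

\begin{dfn}
We call $P$ \emph{$(\e,N,M)$-admissible} if $\sup a_W(P)\leq M$ and there is a family $\cF\subseteq\cW$ of at most $N$ cubes such that $\|a(P)\chi_{\cW\setminus\cF}\|_\cC\leq\e$.
\end{dfn}

\begin{lemma}\label{LdAdmissible}
If $\|b\|_d+\|c\|_d+\|V\|_{d/2}\leq M$, then for every $\e>0$ the operator $P$ is $(\e,N,M)$-admissible with $N\leq C(M/\e)^{2d}$.
\end{lemma}
\begin{proof}
We have $\sum a_W^d\leq M^d$, so $\cF=\{W:a_W>t\}$ has at most $(M/t)^d$ elements. By lemma \ref{Sequences}(iii) with $s=2d$, the rest of the sequence has $\cC$ norm at most $C(tM)^{1/2}$. Take $t=\e^2/(C^2M)$.
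\end{proof}

Admissibility for every $\e$ also holds if $\delta|b|+\delta|c|+\delta^2|V|\leq\omega(\delta)$, with $\omega$ nondecreasing and $\int_0^1\omega(t)\frac{dt}t<\infty$. In this case $\cF$ consists of the cubes above a certain size.

\subsection{The boundary value problems}
\begin{dfn}\label{Problems}
Consider the inequalities
\[
\|u^*\|_p\leq C\|f\|_p\quad\text{for }D_p,\qquad\qquad\|(\nabla u)^*\|_p\leq C\|f\|_{W^{1,p}(\partial\Omega)}\quad\text{for }R_p.
\]
The \emph{$D_p$ estimate} holds for an operator if the first inequality holds for all classical solutions $u$, with $f=u|_{\partial\Omega}$. The \emph{$R_p$ estimate} holds if the second one holds for all classical solutions with Lipschitz $f$. A problem is \emph{uniquely solvable} if, for every $f\in L^p(\partial\Omega)$, respectively $f\in W^{1,p}(\partial\Omega)$, it has exactly one solution, and this solution satisfies the corresponding inequality.
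\end{dfn}

We recall some facts about $L_0$; see \cite[Chapter 1]{Ken94}, and \cite{KKPT00} for nonsymmetric matrices. If the $D_p$ or $R_p$ estimate holds, approximation of $f$ yields a solution satisfying the inequality for every $f$ in $L^p$ or $W^{1,p}$, respectively. The $D_p$ estimate implies the $D_s$ estimate for all $s>p-\e$, for some $\e>0$. Green's function is at most $C|x-y|^{2-d}$. For each $W$, fix a continuous $\varphi_W$ with $0\leq\varphi_W\leq\chi_{\Delta_W}$ and $\varphi_W=1$ on $B(q_W,\ell_W)\cap\partial\Omega$. Then
\begin{equation}\label{eq:Lower}
H\varphi_W\geq C^{-1}\quad\text{on }3W.
\end{equation}
Next, let $q\in\partial\Omega$ and $R\leq1$, and let $u\geq0$ solve $L_0u=0$ in $B(q,R)\cap\Omega$ and vanish continuously on $B(q,R)\cap\partial\Omega$. Boundary H\"older continuity and Carleson's estimate give $\mu>0$ such that, for $x\in B(q,R/4)\cap\Omega$,
\begin{equation}\label{eq:Decay}
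u(x)\leq C\big(|x-q|/R\big)^\mu\sup\{u(y):y\in B(q,R/2)\cap\Omega,\ \delta(y)\geq R/C\}.
\end{equation}

The following theorem goes back to Kenig and Pipher \cite{KP93} and Shen \cite{She07}. For nonsymmetric matrices it is contained in \cite[Theorem 1.1]{DK12}.

\begin{thm}\label{Known}
Suppose that the $R_{p_0}$ estimate holds for $L_0$ for some $p_0\in(1,\infty)$. Then, for any $p\in(1,\infty)$, the $R_p$ estimate holds for $L_0$ if and only if the $D_{p'}$ estimate holds for $L_0^t$.
\end{thm}

Finally, we will use Caccioppoli's inequality for solutions of $\cL u=\Phi$, in the form
\begin{equation}\label{eq:Cacc}
[u]_W\leq C\av u_{2W,2}+C\sum_{W'\cap2W\neq\varnothing}[\Phi]_{W'}.
\end{equation}
The usual proof gives this when $\|b\|_{L^d(2W)}+\|c\|_{L^d(2W)}+\|V\|_{L^{d/2}(2W)}$ is small in terms of $d$ and $\lambda$. One may also add to $b$ or $c$ a field $b_0$ with $\ell_W\av{b_0}_{2W,r}\leq M$ for some $r>d$, since $b_0$ is the sum of a field which is small in $L^d(2W)$ and one bounded by $C/\ell_W$. The constant then depends on $M$ and $r$.

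\section{Solvability in various spaces}
\subsection{Solvability in $W^{-1,2}$}
The next proposition uses the level set decomposition of Bottaro and Marina \cite{BM73}; see also \cite{Mou23}.

\begin{prop}\label{Energy}
Let $\sup_W\|b_0\|_{L^d(W)}<\infty$ and $\dive b_0\leq0$. Let $P$ be $(\e_0,N,M)$-admissible, where $\e_0$ is a small good constant, and assume that $V\geq\dive c$. Then $\Lambda=L_0+b_0\cdot\nabla+P$ is an isomorphism from $W_0^{1,2}$ onto $W^{-1,2}$. The norm of its inverse is bounded in terms of $N$, $M$ and good constants.
\end{prop}
\begin{proof}
Let $g_1$ be the restriction of $b-c$ to the cubes of $\cF$, and $g_2=b-c-g_1$. Then $\|g_1\|_d\leq NM$, and \eqref{eq:Hardy} gives $\|g_2v\|_2\leq C\e_0\|\nabla v\|_2$ for $v\in W_0^{1,2}$.

Fix $u\in W_0^{1,2}$. The integral of $|g_1|^d$ over $\{|u|>t,\nabla u\neq0\}$ is continuous in $t$, because $\nabla u=0$ almost everywhere on each level set. So there are $\infty=t_0>t_1>\dots>t_J=0$, with $J\leq1+(NM/\e_0)^d$, such that
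\[
\|g_1\|_{L^d(\Omega_j)}\leq\e_0,\qquad\Omega_j=\{t_j<|u|<t_{j-1},\ \nabla u\neq0\}.
\]
Let $T_j(s)=\sgn(s)\min\{(|s|-t_j)^+,t_{j-1}-t_j\}$ and $u_j=T_j(u)$. Then $u=\sum u_j$, $\nabla u_j=\chi_{\Omega_j}\nabla u$, and $u_j\nabla u=u_j\sum_{i\leq j}\nabla u_i$. We have
\[
\langle\Lambda u,u_j\rangle=\int A\nabla u_j\cdot\nabla u_j+\int u_j(b-c)\cdot\nabla u+\int u_j\,b_0\cdot\nabla u+\int\big(c\cdot\nabla(uu_j)+Vuu_j\big).
\]
The last two integrals are nonnegative. Indeed, for $u\in C_c^\infty(\Omega)$ this follows by testing the sign conditions with the nonnegative functions $\int_0^uT_j(s)\,ds$ and $uT_j(u)$. In general we keep $T_j$ fixed and approximate, noting that $T_j(u^n)\to T_j(u)$ weakly in $W_0^{1,2}$ when $u^n\to u$ strongly. Hence, by Sobolev's inequality,
\[
\lambda\|\nabla u_j\|_2^2\leq\langle\Lambda u,u_j\rangle+C\e_0\|\nabla u_j\|_2\sum_{i\leq j}\|\nabla u_i\|_2.
\]
If $C\e_0\leq\lambda/2$, then $\|\nabla u_j\|_2\leq2\lambda^{-1}\|\Lambda u\|_{W^{-1,2}}+\sum_{i<j}\|\nabla u_i\|_2$. By induction, $\|\nabla u\|_2\leq2^{J+1}\lambda^{-1}\|\Lambda u\|_{W^{-1,2}}$. The same bound holds for $L_0+t(b_0\cdot\nabla+P)$, $0\leq t\leq1$, so the continuity method applies.
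\end{proof}

\subsection{Solvability with nontangential bounds}
\begin{dfn}
An operator $\Lambda$ of the form \eqref{eq:L} has \emph{property $\Pi_p$}, with constant $C_0$, if $\Lambda:W_0^{1,2}\to W^{-1,2}$ has an inverse of norm at most $C_0$, and $\|\Lambda^{-1}\Phi\|_{X_0^p}\leq C_0\|\Phi\|_{Y_0^p}$ for all simple data $\Phi$.
\end{dfn}

For $\Lambda=L_0$ this is a form of the Poisson--Dirichlet estimate of \cite{MPT22}, and the duality in the next proposition also comes from that paper.

\begin{prop}\label{Poisson}
Let $\Lambda$ have property $\Pi_p$.
\begin{enumerate}[i)]
\item For $\Phi\in Y_0^p$ there is a unique $v\in X_0^p$ with $\Lambda v=\Phi$, and $\|v\|_{X_0^p}\leq C_0\|\Phi\|_{Y_0^p}$.
\item For $\Psi\in Y_1^{p'}$ there is a unique $w\in X_1^{p'}$ with $\Lambda^tw=\Psi$, and $\|w\|_{X_1^{p'}}\leq CC_0\|\Psi\|_{Y_1^{p'}}$.
\end{enumerate}
If the datum also has finite energy, this solution is the one in $W_0^{1,2}$.
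\end{prop}
\begin{proof}
We first prove the bound in (ii) for simple $\Psi$ and $w=(\Lambda^t)^{-1}\Psi$. Let $\cG\subseteq\cW$ be finite, and set $a=\ell^{-1}[w]\chi_\cG$. Choose disjoint sets $E_W\subseteq\Delta_W$, $W\in\cG$, with $\cN a=\sum a_W\chi_{E_W}$. Given $g\geq0$ with $\|g\|_p=1$, let $a'_W=\ell_W^{1-d}\int_{E_W}g\,d\sigma$ for $W\in\cG$, and $a_W'=0$ otherwise. For any $k\geq0$ we have $\int k\,\cA a'\,d\sigma\leq C\int g\,\cM k\,d\sigma$, so $\|\cA a'\|_p\leq C$. The equality case of H\"older's inequality on each cube yields a simple $\Phi$ with $[\Phi]_W\leq2a_W'$ and
\[
\langle\Phi,w\rangle=\sum\ell_W^{d-2}a'_W[w]_W=\int g\,\cN a\,d\sigma.
\]
On the other hand, \eqref{eq:Pairing} and lemma \ref{Sequences}(i) give
\[
\langle\Phi,w\rangle=\langle\Psi,\Lambda^{-1}\Phi\rangle\leq C\|\Psi\|_{Y_1^{p'}}\|\Lambda^{-1}\Phi\|_{X_0^p}\leq CC_0\|\Psi\|_{Y_1^{p'}}.
\]
Taking suprema over $g$ and $\cG$ proves the bound. Existence in (i) and (ii), and the last assertion, now follow by truncating the data.

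For uniqueness, let $v\in X_0^p$ and $w\in X_1^{p'}$ be arbitrary. Then
\[
\alpha(\eta_tv,w)-\alpha(v,\eta_tw)=\int v\,A\nabla\eta_t\cdot\nabla w-w\,A\nabla v\cdot\nabla\eta_t+vw\,(b-c)\cdot\nabla\eta_t.
\]
The absolute value of the right hand side is at most
\[
C\sum_{W\in\cW_t}\ell_W^{d-2}[v]_W[w]_W\leq C\|\cN([v]\chi_{\cW_t})\|_p\|w\|_{X_1^{p'}},
\]
which tends to $0$ with $t$. If $\Lambda v=0$, take $w=(\Lambda^t)^{-1}h$ with $h\in C_c^\infty(\Omega)$. For small $t$ the left hand side equals $\int hv$, so $v=0$. If $\Lambda^tw=0$, take $v=\Lambda^{-1}h$ to obtain $w=0$.
\end{proof}

\subsection{A barrier criterion}
The next lemma reduces $\Pi_p$ to the construction of one supersolution for each Whitney cube.

\begin{lemma}\label{Barrier}
Let $\Lambda u=-\dive(A\nabla u+cu)$, where $\dive c\leq0$ and $\ell_W\av c_{W,r}\leq M$ for some $r>d$ and all $W$. Suppose that there are nonnegative $U_W\in W^{1,2}_{\loc}(\Omega)$ with $\Lambda U_W\geq0$ in $\Omega$ and $U_W\geq1$ on $3W$, such that
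\begin{equation}\label{eq:Barrier}
\Big\|\Big(\sum a_WU_W\Big)^*\Big\|_p\leq C_1\|\cA a\|_p
\end{equation}
for all finitely supported $a\geq0$. Then $\Lambda$ has property $\Pi_p$, with a constant depending on $M$, $r$, $C_1$ and good constants.
\end{lemma}
\begin{proof}
For $v\in W_0^{1,2}$ we have $\int c\cdot\nabla(v^2)\geq0$, by density. So $\Lambda$ is coercive. Let $\Phi$ be simple, and write $v=\Lambda^{-1}\Phi=\sum v_W$, where $v_W=\Lambda^{-1}(\chi_W\Phi)$. Then $\|\nabla v_W\|_2\leq C\ell_W^{d/2-1}[\Phi]_W$, so Sobolev's inequality gives
\begin{equation}\label{eq:Near}
\av{v_W}_{4W,2}\leq C[\Phi]_W.
\end{equation}
Since $\Lambda v_W=0$ outside $W$, local boundedness \cite{Sta65} gives $|v_W|\leq C_2[\Phi]_W$ on $3W\setminus2W$.

Fix a sign. Let $z=(\pm v_W-C_2[\Phi]_WU_W)^+$ outside $2W$, and $z=0$ on $2W$. Then $z$ vanishes on $3W$, lies in $W^{1,2}_{\loc}(\Omega)$, and satisfies $z\leq|v_W|$. Testing with $z\eta_t^2$ gives $\alpha(z,z\eta_t^2)\leq0$. Moreover,
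\[
z\,c\cdot\nabla(z\eta_t^2)=\tfrac12c\cdot\nabla(z^2\eta_t^2)+z^2\eta_t\,c\cdot\nabla\eta_t,
\]
and the first term on the right has nonnegative integral. Therefore
\[
\int|\nabla z|^2\eta_t^2\leq C\int z^2\big(|\nabla\eta_t|^2+|c||\nabla\eta_t|\big)\leq C\sum_{W'\in\cW_t}\ell_{W'}^{d-2}[v_W]_{W'}^2.
\]
By \eqref{eq:Hardy} the last sum tends to $0$ with $t$, so $z=0$. Adding over $W$, we obtain
\[
|v|\leq\sum|v_W|\chi_{2W}+C_2\sum[\Phi]_WU_W.
\]
Now \eqref{eq:Near} and \eqref{eq:Barrier} give $\|v^*\|_p\leq C\|\Phi\|_{Y_0^p}$, and \eqref{eq:Cacc} gives the same bound for $\|v\|_{X_0^p}$.
\end{proof}

Taking $c=0$ and $U_W=CH\varphi_W$, and using \eqref{eq:Lower}, we recover in our setting the following result of \cite{MPT22}.

\begin{cor}\label{PoissonL0}
If the $D_p$ estimate holds for $L_0$, then $L_0$ has property $\Pi_p$, with a good constant.
\end{cor}

\section{Perturbation by lower order terms}
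We now show that $\Pi_p$ is stable under admissible perturbations. On the exceptional cubes, the energy norm and the $X_0^p$ norm differ by powers of the side lengths, over which we have no control.

\subsection{A lemma on weights}
Let $Z=Z_1\oplus\dots\oplus Z_n$ be a sum of Banach spaces, and let $w_1,\dots,w_n>0$. We set
\[
|z|=\max\|z_i\|,\qquad|z|_w=\max w_i\|z_i\|,
\]
and use the same symbols for the induced operator norms.

\begin{lemma}\label{Weights}
Let $n\leq N$ and $K\geq1$. Let $S=I+T$ be invertible on $Z$, with $T$ compact. If $|S|$, $|S^{-1}|$ and $|S|_w$ are at most $K$, then $|S^{-1}|_w\leq C(N,K)$. This constant does not depend on the weights or on the spaces.
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Let
\[
C_1=C(N-1,2K),\qquad C_2=C_1+KC_1^2,\qquad R=\max\{2K^2,2KC_2\}.
\]
Order the indices so that $w_1\leq\dots\leq w_n$. If $w_{k+1}\leq Rw_k$ for all $k$, then $|S^{-1}|_w\leq R^{N-1}K$.

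Otherwise, $w_{k+1}>Rw_k$ for some $k$. Group the first $k$ spaces and the remaining ones, and write $S=(S_{ij})_{i,j=1,2}$ accordingly. For $z$ in the first group and $z'$ in the second,
\[
|S_{21}z|\leq\frac{|Sz|_w}{w_{k+1}}\leq\frac{Kw_k}{w_{k+1}}|z|,\qquad|S_{12}z'|_w\leq w_k|Sz'|\leq\frac{Kw_k}{w_{k+1}}|z'|_w.
\]
So $|S_{21}|\leq K/R$ and $|S_{12}|_w\leq K/R$. Consider
\[
S'=\begin{pmatrix}S_{11}&S_{12}\\0&S_{22}\end{pmatrix},\qquad S''=\begin{pmatrix}S_{11}&0\\S_{21}&S_{22}\end{pmatrix}.
\]
Since $|S-S'|\leq1/(2K)$, the operator $S'$ is invertible and $|(S')^{-1}|\leq2K$. Hence $S_{11}$ is injective and $S_{22}$ is surjective. By the Fredholm alternative both are invertible. Their inverses are the diagonal blocks of $(S')^{-1}$, so $|S_{ii}^{-1}|\leq2K$. The induction hypothesis gives $|S_{ii}^{-1}|_w\leq C_1$, and therefore $|(S'')^{-1}|_w\leq C_2$. Since $|S-S''|_w\leq1/(2C_2)$, we conclude that $|S^{-1}|_w\leq2C_2$.
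\end{proof}

\subsection{Stability of $\Pi_p$}
\begin{prop}\label{Stability}
Let $\Lambda$ have property $\Pi_p$ with constant $C_0$. There is $\e>0$, depending only on $C_0$ and good constants, with the following property. If $P$ is $(\e,N,M)$-admissible and $\Lambda+P:W_0^{1,2}\to W^{-1,2}$ has an inverse of norm at most $K$, then $\Lambda+P$ has property $\Pi_p$. Its constant depends only on $C_0$, $N$, $M$, $K$ and good constants.
\end{prop}
\begin{proof}
Write $P=P_1+P_2$, where the coefficients of $P_2$ are those of $P$ restricted to the cubes of $\cF$. For $v\in W_0^{1,2}\cap X_0^p$, the datum $P_1v$ has finite energy. By \eqref{eq:Size}, \eqref{eq:Hardy} and lemma \ref{Sequences}(ii),
\[
\|P_1v\|_{W^{-1,2}}\leq C\e\|\nabla v\|_2,\qquad\|P_1v\|_{Y_0^p}\leq C\e\|v\|_{X_0^p},
\]
and the first bound holds on all of $W_0^{1,2}$. Choose $\e$ with $CC_0\e\leq1/2$. By proposition \ref{Poisson}, for simple $\Phi$ the series $\sum_k(-\Lambda^{-1}P_1)^k\Lambda^{-1}\Phi$ converges in both norms. So $\Lambda_1=\Lambda+P_1$ has property $\Pi_p$ with constant $2C_0$.

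From now on $C$ may depend on $C_0$, $N$, $M$ and $K$. On $Z=\bigoplus_{W\in\cF}W^{1,2}(W)$ consider the norms
\[
|z|=\max_{W\in\cF}\ell_W^{d/2-1}[z_W]_W,\qquad|z|_w=\max_{W\in\cF}\ell_W^{(d-1)/p}[z_W]_W.
\]
Let $\rho v=(v|_W)_{W\in\cF}$. Since $P_2v$ depends only on $\rho v$, we can write $P_2=Q\rho$, where $Q$ applies $P$ on each cube and maps $Z$ to simple data. By \eqref{eq:Hardy} and \eqref{eq:Size},
\begin{equation}\label{eq:Four}
|\rho v|\leq C\|\nabla v\|_2,\quad\|Qz\|_{W^{-1,2}}\leq C|z|,\quad|\rho v|_w\leq C\|v\|_{X_0^p},\quad\|Qz\|_{Y_0^p}\leq C|z|_w.
\end{equation}
The map $Q:Z\to W^{-1,2}$ is compact. For bounded coefficients this follows from Rellich's theorem, and in general from approximating $b,c$ in $L^d$ and $V$ in $L^{d/2}$ on the cubes of $\cF$.

Let $S=I+\rho\Lambda_1^{-1}Q$. The resolvent identity shows that $S$ is invertible, with
\[
S^{-1}=I-\rho(\Lambda+P)^{-1}Q.
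\]
By \eqref{eq:Four} and property $\Pi_p$ for $\Lambda_1$, the norms $|S|$, $|S^{-1}|$ and $|S|_w$ are at most $C$. Lemma \ref{Weights} gives $|S^{-1}|_w\leq C$.

Now let $\Phi$ be simple and $v=(\Lambda+P)^{-1}\Phi$. Then $v=\Lambda_1^{-1}(\Phi-Q\rho v)$, so $S\rho v=\rho\Lambda_1^{-1}\Phi$. Hence $|\rho v|_w\leq C\|\Phi\|_{Y_0^p}$, and
\[
\|v\|_{X_0^p}\leq2C_0\big(\|\Phi\|_{Y_0^p}+\|Q\rho v\|_{Y_0^p}\big)\leq C\|\Phi\|_{Y_0^p}.\qedhere
\]
\end{proof}

\section{The Dirichlet and Regularity problems}
In this section $\cL=L_0+P$ with $\|a(P)\|_\cC<\infty$. We solve each problem for $L_0$ first, and then correct the solution by means of proposition \ref{Poisson}.

\subsection{The Dirichlet problem}
\begin{prop}\label{Dirichlet}
Suppose that the $D_p$ estimate holds for $L_0$, that $\cL$ has property $\Pi_p$, and that \eqref{eq:Cacc} holds for $\cL$, with a uniform constant, for all but finitely many $W$. Then $D_p$ is uniquely solvable for $\cL$. The constant depends only on $\|a(P)\|_\cC$, the constant in $\Pi_p$, and good constants.
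\end{prop}
\begin{proof}
Let $u_0$ be the solution for $L_0$ with data $f\in L^p(\partial\Omega)$. By \eqref{eq:Cacc} for $L_0$, we have $\|\cN[u_0]\|_p\leq C\|f\|_p$. So \eqref{eq:Size} and lemma \ref{Sequences}(ii) give $\|Pu_0\|_{Y_0^p}\leq C\|f\|_p$. Let $v\in X_0^p$ solve $\cL v=Pu_0$. Then $u=u_0-v$ solves $D_p$, with the required bound.

If $u$ solves $D_p$ with $f=0$, then \eqref{eq:Cacc} shows that $u\in X_0^p$. Hence $u=0$ by proposition \ref{Poisson}(i).
\end{proof}

\subsection{The Regularity problem}
Constants need not be solutions, so here we impose a condition on $\cL1=V-\dive c$.

\begin{dfn}
We say that \emph{condition $Z_p$} holds if $V-\dive c=h-\dive F$, where the sequence $m_W=\|F\|_{L^d(W)}+\|h\|_{L^{d/2}(W)}$ satisfies $\|\cA(\ell^{-1}m)\|_s<\infty$. Here $s$ is defined by $\frac d{r_p}=1+\frac{d-1}s$.
\end{dfn}

Thus $s=\max\{p,d-1\}$ if $p\neq d-1$, and $d-1<s<\infty$ if $p=d-1$.

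\begin{lemma}\label{Zp}
Condition $Z_p$ holds if $c=c'+c''$, with $c'$ Dini continuous and $V-\dive c''\in L^{r_p}(\Omega)$.
\end{lemma}
\begin{proof}
Let $\omega$ be the modulus of continuity of $c'$. Set $\tilde c=\sum c'(x_W)\zeta_W$, where $x_W\in W$ and $(\zeta_W)$ is a Whitney partition of unity. On $W$ we have $|c'-\tilde c|+\ell_W|\nabla\tilde c|\leq C\omega(C\ell_W)$. Take $F=c'-\tilde c$ and $h=h_0-\dive\tilde c$, where $h_0=V-\dive c''$. Then
\[
\ell_W^{-1}m_W\leq C\omega(C\ell_W)+\ell_W^{1-d/r_p}\|h_0\|_{L^{r_p}(W)}.
\]
By the Dini condition, the first term contributes a bounded function to $\cA(\ell^{-1}m)$. Lemma \ref{Sequences}(iv) applies to the second.
\end{proof}

\begin{prop}\label{Regularity}
Suppose that the $R_p$ estimate holds for $L_0$, that $\cL^t$ has property $\Pi_{p'}$, and that $Z_p$ holds. Then $R_p$ is uniquely solvable for $\cL$. The constant depends only on $\|a(P)\|_\cC$, the constant in $\Pi_{p'}$, the exponent and norm in $Z_p$, and good constants.
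\end{prop}
\begin{proof}
Let $u_0$ be the solution for $L_0$ with data $f$, where $\|f\|_{W^{1,p}}=1$. Averaging \eqref{eq:Chain} over $\Delta_W$ gives
\[
[u_0]_W\leq\fint_{\Delta_W}|f|\,d\sigma+C\ell_W\fint_{\Delta_W}(\nabla u_0)^{**}\,d\sigma.
\]
Let $\frac1t=\frac1p-\frac1s$, with $t\leq\infty$. By the choice of $s$, the space $W^{1,p}(\partial\Omega)$ embeds in $L^t$, and the fractional maximal operator of order one on $\partial\Omega$ maps $L^p$ to $L^t$. Hence $\|\cN[u_0]\|_t\leq C$.

Testing $V-\dive c=h-\dive F$ with $u_0\phi$, $\phi\in C_c^\infty(\Omega)$, we see that $\cL u_0$ is given by the datum
\[
\Psi=\big(u_0F,\ (b-c+F)\cdot\nabla u_0+hu_0\big).
\]
It satisfies
\[
\ell_W^{-1}[\Psi]_W\leq a_W(P)\av{\nabla u_0}_{W,2}+\ell_W^{-1}m_W[u_0]_W.
\]
By lemma \ref{Sequences}(ii) and H\"older's inequality,
\[
\|\Psi\|_{Y_1^p}\leq C\|a(P)\|_\cC\|(\nabla u_0)^*\|_p+\|\cA(\ell^{-1}m)\|_s\|\cN[u_0]\|_t\leq C.
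\]
Proposition \ref{Poisson}(ii), for $\Lambda=\cL^t$, gives $w\in X_1^p$ with $\cL w=\Psi$ and $\|w\|_{X_1^p}\leq C$. Functions in $X_1^p$ tend to $0$ nontangentially, so $u=u_0-w$ solves $R_p$, with the required bound.

If $u$ solves $R_p$ with $f=0$, then $u\in X_1^p$ by \eqref{eq:Chain}. Hence $u=0$ by proposition \ref{Poisson}(ii).
\end{proof}

\subsection{Solvability for critical coefficients}
\begin{thm}\label{General}
Let $1<p<\infty$, and suppose that the $D_p$ estimate holds for $L_0$. There is a good constant $\e>0$ such that $D_p$ is uniquely solvable for $\cL=L_0+P$ whenever $P$ is $(\e,N,M)$-admissible and $\cL:W_0^{1,2}\to W^{-1,2}$ has an inverse of norm at most $K$. The constant depends only on $N$, $M$, $K$ and good constants.

The same holds with $R_p$ in place of $D_p$ if $Z_p$ is also assumed. The constant then depends on the exponent and norm in $Z_p$ as well.

If $V\geq\dive c$ or $V\geq\dive b$, then invertibility is automatic, and $K$ is bounded in terms of $N$, $M$ and good constants.
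\end{thm}
\begin{proof}
We have $\|a(P)\|_\cC\leq\e+CNM$. For $D_p$, corollary \ref{PoissonL0} and proposition \ref{Stability} show that $\cL$ has property $\Pi_p$. If $\e$ is small, \eqref{eq:Cacc} holds whenever $2W$ meets no cube of $\cF$. So proposition \ref{Dirichlet} applies.

For $R_p$, theorem \ref{Known} gives the $D_{p'}$ estimate for $L_0^t$. Passing to the adjoint changes neither $a(P)$ nor $K$. So $\cL^t$ has property $\Pi_{p'}$, and proposition \ref{Regularity} applies. The last assertion is proposition \ref{Energy} with $b_0=0$, applied to $\cL$ or $\cL^t$.
\end{proof}

\begin{proof}[Proof of theorems \ref{MainL} and \ref{MainLt}]
For both $L$ and $L^t$, the potential and one of the two first order coefficients in \eqref{eq:L} vanish. So one of the sign conditions holds. Admissibility follows from lemma \ref{LdAdmissible}, with $N$ and $M$ controlled by $\|b\|_d$. Condition $Z_p$ is trivial for $L$, and follows from lemma \ref{Zp} for $L^t$.
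\end{proof}

\begin{proof}[Proof of corollary \ref{Holder}]
Extend $A$ to a H\"older continuous elliptic matrix in a large ball. The $R_2$ estimate holds for $L_0$ and $L_0^t$, by the case of \cite[Theorem 1.1]{Sak19} without lower order terms. Theorem \ref{Known} gives the $D_2$ estimate for both operators, and hence the $D_p$ estimate for $p>2-\e$. After decreasing $\e$, a second application gives the $R_p$ estimate for $1<p<2+\e$. Now use theorems \ref{MainL} and \ref{MainLt}.
\end{proof}

\section{The case of large Carleson norms}
We will prove theorem \ref{MainLarge} by constructing the supersolutions required in lemma \ref{Barrier}.

\subsection{Estimates on harmonic measure}
In this subsection we assume that the $D_p$ estimate holds for $L_0$, and that for some $r>d$
\begin{equation}\label{eq:Quadratic}
\|a\|_\cC\leq M,\qquad\text{where }a_W=\ell_W^2\av b_{W,r}^2.
\end{equation}
Constants may depend on $M$ and $r$. For $r=\infty$, proposition \ref{Comparison} below is a pointwise form of the results of \cite{HL01,Hof25}. Our proof is different from theirs. It is an analytic version of Kazamaki's reverse H\"older inequality for exponentials of BMO martingales \cite{Kaz94}, in which the next lemma plays the role of the BMO bound.

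\begin{lemma}\label{Potential}
Let $E$ be the union of a finite family $\cG\subseteq\cW$, and $\psi=L_0^{-1}(\lambda^{-1}|b|^2\chi_E)$. Then $0\leq\psi\leq K$, where $K$ does not depend on $\cG$.
\end{lemma}
\begin{proof}
Let $\psi_W=L_0^{-1}(\lambda^{-1}|b|^2\chi_W)$. Since $r/2>d/2$, this function is continuous on $\overline\Omega$. The bound on Green's function and H\"older's inequality give $0\leq\psi_W\leq Ca_W$. By \eqref{eq:Lower} and the maximum principle in $\Omega\setminus W$, it follows that $\psi_W\leq Ca_WH\varphi_W$ in $\Omega$.

Fix $x\in\Omega$, let $q\in\partial\Omega$ be closest to $x$, and set $R_j=2^{j+2}\delta(x)$. Let $\cG_0$ consist of the cubes of $\cG$ that meet $B(q,R_1)$. For $j\geq1$, let $\cG_j$ consist of those that meet $B(q,R_{j+1})$ but not $B(q,R_j)$. Set
\[
\psi_j=\sum_{W\in\cG_j}\psi_W,\qquad f_j=\sum_{W\in\cG_j}a_W\varphi_W.
\]
For $W\in\cG_j$ we have $\Delta_W\subseteq B(q,CR_j)$. So lemma \ref{Sequences}(ii), with $a'=\chi_{\cG_j}$, gives $\|f_j\|_p\leq CR_j^{(d-1)/p}$. By Harnack's inequality and the $D_p$ estimate,
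\[
\psi_j(y)\leq CHf_j(y)\leq C\big(R_j/\delta(y)\big)^{(d-1)/p}\qquad(y\in\Omega).
\]
In particular $\psi_0(x)\leq C$. If $j\geq1$ and $\cG_j\neq\varnothing$, then $R_j\leq1$ and $L_0\psi_j=0$ in $B(q,R_j)\cap\Omega$. So \eqref{eq:Decay} gives $\psi_j(x)\leq C2^{-j\mu}$. It remains to add over $j$.
\end{proof}

\begin{prop}\label{Comparison}
For every $f\in C(\partial\Omega)$ there is a unique classical solution $Uf$ of $Lu=0$ with boundary values $f$. Moreover, there are $\theta\in(0,1)$ and $C$, independent of $f$ and $W$, such that
\begin{equation}\label{eq:Comparison}
|Uf|\leq2\big(H(|f|^{1/\theta})\big)^\theta\quad\text{in }\Omega,\qquad\qquad U\varphi_W\geq C^{-1}\quad\text{on }3W.
\end{equation}
\end{prop}
\begin{proof}
Since $b\in L^r_{\loc}$, the maximum principle holds in compact subdomains \cite{Sta65}. It therefore holds for sub- and supersolutions in $C(\overline\Omega)$, which gives uniqueness.

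Assume first that $b$ vanishes outside finitely many cubes. Then $b\in L^r(\Omega)$, and $Uf$ exists by \cite{Sta65}. Let $\beta=\lambda^{-1/2}|b|$ and $|\xi|_A^2=A\xi\cdot\xi$, so that $|b\cdot\xi|\leq\beta|\xi|_A$. By lemma \ref{Potential}, $\psi=L_0^{-1}(\beta^2)$ satisfies $0\leq\psi\leq K$. We will use the chain rule
\[
L_0(\phi(v))=\phi'(v)L_0v-\phi''(v)|\nabla v|_A^2,\qquad L(e^v)=e^v\big(L_0v-|\nabla v|_A^2+b\cdot\nabla v\big),
\]
valid for smooth $\phi$ and locally bounded $v\in W^{1,2}_{\loc}$ with $L_0v\in L^1_{\loc}$.

Let $f>0$. Set $\theta=\frac14e^{-3K}$, $\phi(s)=\frac13(1-e^{-3s})$, and
\[
g=\log H(f^{1/\theta}),\qquad v=\theta g+\phi(\psi).
\]
Then $L_0v=\theta|\nabla g|_A^2+\phi'\beta^2-\phi''|\nabla\psi|_A^2$, where the derivatives of $\phi$ are evaluated at $\psi$. Also,
\[
|\nabla v|_A^2\leq2\theta^2|\nabla g|_A^2+2(\phi')^2|\nabla\psi|_A^2,\qquad
|b\cdot\nabla v|\leq\tfrac\theta2\big(\beta^2+|\nabla g|_A^2\big)+\tfrac{\phi'}2\big(\beta^2+|\nabla\psi|_A^2\big).
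\]
Therefore
\[
e^{-v}L(e^v)\geq\theta\big(\tfrac12-2\theta\big)|\nabla g|_A^2+\tfrac12(\phi'-\theta)\beta^2+\big(-\phi''-2(\phi')^2-\tfrac12\phi'\big)|\nabla\psi|_A^2.
\]
All three terms are nonnegative, because $\theta\leq\frac14$, $\theta\leq\phi'\leq1$ and $-\phi''=3\phi'$. Since $e^v=f$ on $\partial\Omega$, we obtain $Uf\leq e^v\leq2(H(f^{1/\theta}))^\theta$. Applying this to $|f|+t$ and letting $t\to0$ proves the first inequality for all $f$.

For the second, let $s>0$ and $v=sH\varphi_W-\psi/4$. Then
\[
e^{-v}L(e^v)\leq-\tfrac14\beta^2-|\nabla v|_A^2+\beta|\nabla v|_A\leq0.
\]
On $\partial\Omega$ we have $e^v=e^{s\varphi_W}\leq1+e^s\varphi_W$. Hence $e^v\leq1+e^sU\varphi_W$ in $\Omega$. By \eqref{eq:Lower} we can choose $s$, depending only on $K$ and good constants, so that $e^v\geq2$ on $3W$. Then $U\varphi_W\geq e^{-s}$ there.

For general $b$, restrict it to an increasing sequence of finite unions of cubes that exhausts $\Omega$. The corresponding solutions are bounded by $\|f\|_\infty$. By interior estimates, a subsequence converges locally uniformly, and weakly in $W^{1,2}_{\loc}$, to a solution $u$ of $Lu=0$. The bounds \eqref{eq:Comparison} pass to the limit. For $q\in\partial\Omega$, the first of them applied to $f-f(q)$ gives
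\[
|u-f(q)|\leq2\big(H(|f-f(q)|^{1/\theta})\big)^\theta.
\]
So $u$ extends continuously to $\overline\Omega$, with boundary values $f$.
\end{proof}

\subsection{Solvability for large drifts}
\begin{proof}[Proof of theorem \ref{MainLarge}]
By theorem \ref{Known}, the $D_s$ estimate holds for $L_0^t$ for all $s\geq p_0'$, and the $R_p$ estimate holds for $L_0$ for all $p\in(1,p_0]$. A sequence of finite $\cC$ norm is bounded, so $b_0$ satisfies \eqref{eq:Quadratic}. We apply proposition \ref{Comparison} to the operator $L_0^t-b_0\cdot\nabla$, and call its solution operator $U$. Define $p_1$ by $p_1'=p_0'/\theta$, and let $1<p\leq p_1$. Since $\theta p'\geq p_0'$, \eqref{eq:Comparison} gives
\[
\|(Uf)^*\|_{p'}\leq C\|f\|_{p'}\qquad(f\in C(\partial\Omega)).
\]

Let $\Lambda v=-\dive(A^t\nabla v+b_0v)$, and $U_W=CU\varphi_W$, with $C$ such that $U_W\geq1$ on $3W$. By the last inequality and the linearity of $U$, these functions satisfy \eqref{eq:Barrier} with exponent $p'$. For $0\leq\phi\in C_c^\infty(\Omega)$, the equation for $U_W$ and the sign of $\dive b_0$ give
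\[
\langle\Lambda U_W,\phi\rangle=\int\phi\,b_0\cdot\nabla U_W+U_W\,b_0\cdot\nabla\phi=\int b_0\cdot\nabla(U_W\phi)\geq0.
\]
By lemma \ref{Barrier}, $\Lambda$ has property $\Pi_{p'}$.

Now $L^tv=\Lambda v-\dive(b_1v)$. By lemma \ref{LdAdmissible}, this perturbation is admissible for every $\e>0$. By proposition \ref{Energy}, $L$ is invertible on $W_0^{1,2}$ with a controlled inverse, and hence so is $L^t$. Proposition \ref{Stability} shows that $L^t$ has property $\Pi_{p'}$. The sequence $(\|b\|_{L^d(W)})$ has finite $\cC$ norm, and \eqref{eq:Cacc} holds for $L^t$ on all but finitely many cubes. So proposition \ref{Dirichlet} applies to $L^t$, and proposition \ref{Regularity} applies to $L$.
\end{proof}

Suppose that $b\in\cC_r$ and $\dive b\leq g\in L^s(\Omega)$, where we may assume $d/2<s<d$. Let $b_1$ be the gradient of the Newtonian potential of $g$, normalized so that $\dive b_1=g$. Then $b_1\in L^t$ with $t=\frac{ds}{d-s}>d$, so $b_1\in\cC_t$ by lemma \ref{Sequences}(iii). Hence $b_0=b-b_1\in\cC_{\min\{r,t\}}$ and $\dive b_0\leq0$. This justifies the comment after theorem \ref{MainLarge}.

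To compare our positive results with the examples that follow, we check that they apply to classical solutions.

\begin{lemma}
Whenever theorem \ref{MainL} or \ref{MainLarge} gives unique solvability of $D_p$ or $R_p$ for $L$, the $D_p$ or $R_p$ estimate, respectively, holds for $L$.
\end{lemma}
\begin{proof}
A classical solution $u$ is bounded, so for $D_p$ the claim follows from uniqueness. For $R_p$, let $f=u|_{\partial\Omega}$ be Lipschitz. Then $u_0=Hf\in W^{1,2}(\Omega)$, so $\Psi=(0,b\cdot\nabla u_0)$ has finite energy. The function $z=u_0-u$ solves $Lz=\Psi$, and $z^t=\sgn(z)(|z|-t)^+$ has compact support for $t>0$. For the truncations $T_j$ in the proof of proposition \ref{Energy}, we have $\langle Lz^t,T_j(z^t)\rangle=\langle\Psi,T_j(z^t)\rangle$, since $\nabla z^t=\nabla z$ where $z^t\neq0$. That proof therefore bounds $\|\nabla z^t\|_2$ uniformly in $t$, and so $z\in W_0^{1,2}$. By the last assertion of proposition \ref{Poisson}, $z$ is the function $w$ in the proof of proposition \ref{Regularity}. Thus $u$ is the solution constructed there.
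\end{proof}

\section{Counterexamples}
In this section $\Omega=\{|x|<1,\ x_d>0\}$ and $L=-\Delta+b\cdot\nabla$. The $D_2$ estimate holds for $-\Delta$, and all drifts below satisfy \eqref{eq:Quadratic} with $r=\infty$. So classical solutions exist, by proposition \ref{Comparison}.

\subsection{Homogeneous drifts}
Multiples of $x/|x|^2$ are the standard examples of drifts in weak $L^d$; see for instance \cite{KT20}. We combine such a drift, which obstructs small exponents, with a second one, which obstructs large exponents. Write $y=(x_1,0,\dots,0,x_d)$. Given $0<\gamma\leq1$ and $0<\tau<1$, let
\[
b=m\frac x{|x|^2}-k\frac y{|y|^2},\qquad k=\frac1\gamma-\gamma,\quad n=d-2+\frac1\gamma,\quad m=\frac{(\tau+\gamma)(n-\tau)}\tau.
\]
We have $|b|\leq(m+k)/|y|$. Since $|y|\geq\delta$, the function $|y|$ is comparable to a constant on each Whitney cube. Also $\int_{B(q,R)}|y|^{-1}dx\leq CR^{d-1}$. Hence $b\in\cC_\infty$.

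The function $g=|y|^{\gamma-1}x_d$ satisfies $\Delta g=(\gamma^2-1)|y|^{-2}g$ and $x\cdot\nabla g=y\cdot\nabla g=\gamma g$. Using $k\gamma=1-\gamma^2$, we compute
\begin{equation}\label{eq:Homogeneous}
L\big(|x|^{\nu-\gamma}g\big)=\big(m\nu-(\nu-\gamma)(\nu+n)\big)|x|^{\nu-\gamma-2}g.
\end{equation}
This vanishes for $\nu_-=-\tau$ and $\nu_+=\gamma n/\tau$. Call the corresponding solutions $u_-$ and $u_+$. They satisfy $0<u_\pm\leq|x|^{\nu_\pm}$ and $u_+<u_-$ in $\Omega$. They agree on $\{|x|=1\}$, and they vanish on the flat part of $\partial\Omega$, except for $u_-$ at the origin.

\begin{lemma}\label{Small}
The $D_p$ estimate fails if $\tau<(d-1)/p$. The $R_p$ estimate fails if $1+\tau<(d-1)/p$.
\end{lemma}
\begin{proof}
For $0<t<1/8$, let $f_t(q)=\min\{1,(2-|q|/t)^+\}$, and let $v_t$ be the classical solution with these data. Let $v$ be the classical solution with data $1-|q|$. By continuity and Harnack's inequality, $v\geq C^{-1}$ on $\overline\Omega\cap\{|x|=1/2\}$. The equation is invariant under dilations, so the maximum principle in $t\Omega$ gives $v_t(x)\geq v(x/t)$. Thus $v_t\geq C^{-1}$ where $|x|=t/2$. The maximum principle in $\Omega\cap\{|x|>t/2\}$ now gives
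\[
v_t\geq C^{-1}(t/2)^\tau(u_--u_+)
\]
there. Fix a cube $W$ so close to $e_d$ that $\Delta_W$ lies in the spherical part of $\partial\Omega$. Then $v_t\geq C^{-1}t^\tau$ on $W$, and $f_t=0$ on $\Delta_W$. Together with \eqref{eq:Chain}, this shows that
\[
\|v_t^*\|_p\geq C^{-1}t^\tau,\qquad\|(\nabla v_t)^*\|_p\geq C^{-1}t^\tau.
\]
But $\|f_t\|_p\leq Ct^{(d-1)/p}$ and $\|f_t\|_{W^{1,p}}\leq Ct^{(d-1)/p-1}$. Let $t\to0$.
\end{proof}

\begin{lemma}\label{Big}
If $\gamma<1$, the $R_p$ estimate fails for $p\geq1/(1-\gamma)$.
\end{lemma}
\begin{proof}
Let $u$ be the classical solution with data $(2|q|-1)^+$. By the maximum principle, $u\geq u_+$. Let $q$ be in the flat part of $\partial\Omega$, with $\frac14<|q|<\frac12$ and $0<|q_1|<\frac18$. The cube $W$ containing $q+|q_1|e_d$ has $\ell_W\approx|q_1|$ and $q\in\Delta_W$, and $u\geq C^{-1}|q_1|^\gamma$ on $W$. Since $u(q)=0$, \eqref{eq:Chain} gives $(\nabla u)^{**}(q)\geq C^{-1}|q_1|^{\gamma-1}$. This function is not in $L^p$.
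\end{proof}

\begin{proof}[Proof of theorem \ref{MainCounter}(i) and (ii)]
For (i), take $\gamma=1$. Then $b=mx/|x|^2\in L^{d,\infty}$, and lemma \ref{Small} applies when $\tau$ is small. For (ii), take $\gamma=\tau=1/4$, so that
\[
b=\Big(2d+\frac72\Big)\frac x{|x|^2}-\frac{15}4\frac y{|y|^2}.
\]
The $R_p$ estimate fails for $p<4(d-1)/5$ by lemma \ref{Small}, and for $p\geq4/3$ by lemma \ref{Big}. Since $d\geq3$, these two ranges cover $(1,\infty)$.
\end{proof}

By \eqref{eq:Homogeneous}, lemma \ref{Big} remains true for $m=0$, with $u_+=g$. The drift is then divergence free. Letting $\gamma\to0$ shows that the exponent $p_1$ in theorem \ref{MainLarge} cannot be chosen independently of the Carleson norm.

\subsection{A divergence free drift}
\begin{proof}[Proof of theorem \ref{MainCounter}(iii)]
Let $\beta(t)=(t\log(e^2/t))^{-1}$, which is decreasing on $(0,1]$, and set $b=\beta(x_d)e_1$. Then $\dive b=0$ and $|b|\leq\beta(\delta)$. Condition \eqref{eq:Quadratic} holds because $\int_0^1t\beta(t)^2dt<\infty$. The function
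\[
\phi(t)=\int_0^t\int_s^1\beta(s')\,ds'ds
\]
is continuous and increasing on $[0,1]$, satisfies $\phi''=-\beta$, and $\phi(t)/t\to\infty$ as $t\to0$. In particular, $\phi(x_d)-x_1$ is a classical solution.

Let $u$ be the classical solution with the Lipschitz data $f(q)=\phi(1)(2|q|-1)^+-q_1$. By the maximum principle, $u\geq\phi(x_d)-x_1$. Let $q$ be in the flat part of $\partial\Omega$, with $|q|<1/2$, and let $t>0$ be small. On the Whitney cube containing $q+te_d$ we have
\[
u-f(q)\geq\phi(t/2)-Ct.
\]
Divide by $t$ and let $t\to0$. By \eqref{eq:Chain}, $(\nabla u)^{**}=\infty$ on a set of positive measure. So $(\nabla u)^*$ belongs to no $L^p(\partial\Omega)$.
\end{proof}

\end{document}
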